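# On rigid orbifold genera

Claude

*Autonomous unpublished manuscript*

## 0 Introduction

On manifolds, elliptic genera can be recognized by their rigidity. Krichever [Kr] proved that the genus attached to an elliptic curve with a marked point $z$ is rigid under circle actions on manifolds with $c_1=0$. Apart from degenerations, no other genus has this property. Converse results of this kind go back to Ochanine [O] and Höhn [Ho], and the statement just given is proved in [BP, §9.7] and [Ch]. Totaro [To] characterized the same genus by its invariance under flops.

For orbifolds, to our knowledge, only the direct half of this picture has been established. String theory [DHVV] suggests summing over commuting pairs in the isotropy groups. Borisov and Libgober [BL1], [BL2] studied this sum for global quotients and proved its McKay correspondence. Dong, Liu and Ma [DLM] defined it for all almost complex orbifolds and proved a rigidity theorem, whose hypotheses were later made precise by Hattori [Ha]. An orbifold, however, has many more characteristic numbers than a manifold. Each representation of each finite group contributes an arbitrary power series in the normal Chern roots. It is therefore natural to ask whether the string theory formula is the only rigid one.

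In this paper we determine all genera that are rigid on Calabi–Yau orbifolds, for every smooth elliptic curve and every point $z\neq0$ on it (Theorem 3.1). If $z$ is not a torsion point, the elliptic genus has exactly one rigid extension to Gorenstein orbifolds, and it is the genus of [DLM]. Thus the commuting pairs, the theta functions and the fermionic shifts are all forced by rigidity. If $z$ is a torsion point there are further rigid genera, supported on strata with non-abelian isotropy, and we find all of them. We also prove that any genus invariant under $K$-equivalence of projective orbifolds belongs to the same list. Throughout, the orbifolds may carry a principal bundle with finite structure group $\Gamma$. The commuting pairs of $\Gamma$, which underlie equivariant elliptic cohomology [De] and discrete torsion [V], [LS], then come out of the classification.

The genera in our list are shown to be rigid by the translation argument of Bott–Taubes [BT] and Hirzebruch [Hi]. The main work is the converse. We use orbifold versions of the twisted projective spaces of [Ho] and [To] to turn rigidity into a system of residue identities, and we solve this system for an arbitrary finite group. The solutions involve homomorphisms from character groups to the curve, much as in the theory of equivariant formal groups [CGK]. We do not treat singular cubics, real spin orbifolds, or torsion invariants.

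Section 1 fixes the notation and defines orbifold genera. Section 2 derives the residue identities. The classification is stated and proved in Section 3. In Section 4 we spell it out for generic and for torsion $z$.

## 1 Equivariant genera for almost complex orbifolds

In this section we introduce the special functions and the class of genera to be studied.

Fix $\tau$ with $\operatorname{Im}\tau>0$. Put $\Lambda=\mathbf Z+\mathbf Z\tau$ and $\Lambda_{\mathbf Q}=\mathbf Q+\mathbf Q\tau$. Fix $z=z_1+z_2\tau\notin\Lambda$, with $z_1,z_2$ real. Let $\theta$ be the odd Jacobi theta function and $\wp$ the Weierstrass function of $\Lambda$. Set

$$f(x)=e^{2\pi iz_2x}\,\frac{\theta'(0)\,\theta(x+z)}{\theta(x)\,\theta(z)},\qquad \varepsilon(a-b\tau)=e^{2\pi i(z_2a+z_1b)}\quad(a,b\in\mathbf R).\tag{1.1}$$

Then $f(x)=x^{-1}+\cdots$, and $f(x+\omega)=\varepsilon(\omega)f(x)$ for $\omega\in\Lambda$. For an integer $r$, the character $\varepsilon^r$ is trivial on $\Lambda$ exactly when $rz\in\Lambda$. Up to an exponential factor, $f$ is the Baker–Akhiezer function. It satisfies the classical identities (cf. [Kr], [WW])

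$$f(x)f(-x)=\wp(z)-\wp(x),\tag{1.2}$$

$$f(x+y)\big(\wp(y)-\wp(x)\big)=f'(x)f(y)-f(x)f'(y),\tag{1.3}$$

$$f''(x)=\kappa_1f'(x)+\big(\kappa_0-2f(x)f(-x)\big)f(x),\tag{1.4}$$

where $\kappa_0,\kappa_1$ are constants. The last one is Lamé's equation.

For $p=a-b\tau\in\Lambda_{\mathbf Q}$, let $\chi_p$ be the character $(m,n)\mapsto e^{2\pi i(ma+nb)}$ of $\mathbf Z^2$, and let

$$\Phi_p(x)=f(x+p)/\varepsilon(p).$$

Both depend only on $p$ modulo $\Lambda$, and for $q\in\Lambda_{\mathbf Q}$ we have

$$\Phi_p(x+q)=\varepsilon(q)\,\Phi_{p+q}(x).\tag{1.5}$$

The functions $\Phi_p$, $p\in\Lambda_{\mathbf Q}/\Lambda$, have distinct poles, so they are linearly independent.

Fix a finite group $\Gamma$, possibly trivial. The orbifolds on which we evaluate genera are closed, effective and stably almost complex, and they carry a principal $\Gamma$-bundle. We call $X$ *Calabi–Yau* if $c_1(X)=0$ in rational cohomology.

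Let $P$ be the fibre product of the frame bundle and the $\Gamma$-bundle. It is a manifold, and $X=P/L$, where $L=O(\dim_{\mathbf R}X)\times\Gamma$ acts with finite stabilizers $L_{\mathfrak p}$. Torus actions on $X$ are assumed to preserve the stable complex structure and to lift to $P$. A lifting always exists after passing to a finite cover of the torus.

Set

$$X^\sharp=\{(\mathfrak p,K):\ \mathfrak p\in P,\ K\text{ a subgroup of }L_{\mathfrak p}\}/L .$$

This is a closed, in general non-effective, orbifold. Its charts are the fixed sets $\widetilde U^K$ in the charts $\widetilde U$ of $X$. Each component has a *type* $(K,V,\pi)$. Here $V$ is the normal representation, which is faithful and has no trivial summand, and $\pi:K\to\Gamma$ is defined up to conjugacy. Write $V=\rho_1\oplus\dots\oplus\rho_s$ with the $\rho_i$ irreducible. Locally the normal bundle is $\bigoplus_\rho\rho\otimes E_\rho$, so the bundles $E_\rho$ give one Chern root $y_i$ for each $\rho_i$.

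**Definition 1.1.** An *orbifold genus* $\varphi$ is a family of series $\Psi_{K,V,\pi}\in\mathbf C[[y_1,\dots,y_s]]$, one for each type, invariant under isomorphisms of types and under reordering of the summands. Its value on $X$ is

$$\varphi(X)=\int_{X^\sharp}Q(TX^\sharp)\,\Psi_{K,V,\pi}(y),\tag{1.6}$$

where $Q$ is the multiplicative class of $xf(x)$. If a torus $T$ acts on $X$, the same integral in equivariant cohomology is a power series $\varphi_T(X)$ on the Lie algebra of $T$.

By Stokes' theorem, $\varphi$ is a cobordism invariant. We omit $\pi$ from the notation. We extend $\Psi$ to all representations by two rules: $\Psi_{K,V}=0$ if $V$ is not faithful, and a trivial summand with root $y$ contributes the factor $f(y)$.

**Remark**: By [Ch], a genus which is rigid on $SU$-manifolds is a Krichever genus. When its curve is smooth, it is given by (1.1) up to rescaling and up to an exponential factor, which is invisible when $c_1=0$. So fixing $f$ excludes only the degenerate curves.

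Let $k_j$ be nonzero integers. For an expression in the variables $u_j+k_jx$, the symbol $\operatorname{Res}$ means that we expand in powers of the $u_j$ and take the coefficient of $x^{-1}$. Equivalently, we add the residues at the poles $x=-u_j/k_j$.

Let $S^1$ act on $W=\mathbf C^l$ with weights $k_j$. Then $S(W)/S^1$ has stable tangent bundle $W$, and it carries an action of the coordinate torus. Its equivariant Chern roots are $u_j+k_jx$, and localization gives

$$\int_{S(W)/S^1}Q\big(T(S(W)/S^1)\big)\,F(x)=\operatorname{Res}\,F(x)\prod_jf(u_j+k_jx).\tag{1.7}$$

The same formula computes the fibre integral of a bundle of such spaces.

**Lemma 1.1.** *Let $r\ge1$ be an integer, and let $F(x)$ be a power series with coefficients in a complex vector space. Suppose that for every $a\geq0$ the series*

$$\operatorname{Res}\,F(x)\prod_{i=1}^{a}f(u_i+x)\prod_{j=1}^{a+r}f(v_j-x)\tag{1.8}$$

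*is constant on the hyperplane $\sum u_i+\sum v_j=0$. Then $F$ is constant, and $F=0$ unless $rz\in\Lambda$.*

*Proof*: Let $\mathcal M$ be the space of meromorphic functions with multiplier $\varepsilon^{-r}$ and with poles only in $\Lambda$. It is the module of sections of a line bundle on the affine curve $\operatorname{Spec}\mathbf C[\wp,\wp']$. Restrict the products of $f$'s in (1.8) to the hyperplane, and let $\mathcal S\subset\mathcal M$ be the span of their Taylor coefficients of positive order in $(u,v)$. By hypothesis, $\operatorname{Res}F\sigma=0$ for all $\sigma\in\mathcal S$.

We may insert into any product the factor $f(u+x)f(-u-x)=\wp(z)-\wp(x+u)$, where $u$ is a new variable. Hence $\mathcal S$ is a $\mathbf C[\wp,\wp']$-submodule of $\mathcal M$. At a point $x_0\notin\Lambda$, the product with $a=1$ is not identically zero on the hyperplane. After the insertion it is therefore non-constant. So the elements of $\mathcal S$ have no common zero on the affine curve, and $\mathcal S=\mathcal M$.

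By Riemann–Roch, every principal part at $0$ occurs in $\mathcal M$ if $rz\notin\Lambda$. If $rz\in\Lambda$, every principal part without residue occurs. The lemma follows. $\blacksquare$

## 2 Residue formula for almost complex orbifolds

In this section we derive a system of equations for the series $\Psi$ from either of the following conditions.

**(R)** $\varphi_{S^1}(X)$ is constant whenever the equivariant first Chern class of $X$ vanishes rationally.

**(K)** $\varphi(X_+)=\varphi(X_-)$ whenever $X_\pm$ are $K$-equivalent projective orbifolds.

In (K) we mean that $X_\pm$ are birational, that their $\Gamma$-bundles agree over a common dense open set, and that their orbifold canonical divisors have the same pull-back to a common resolution.

**Lemma 2.1.** *Assume (R). If $S^1$ acts on $X$ and the equivariant first Chern class is the generator $t$ of $H^2(BS^1)$, then $\varphi_{S^1}(X)=0$.*

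*Proof*: Consider $E=(S(\mathbf C^a\oplus\mathbf C^{a+1})\times X)/S^1$, where $S^1$ has weight $1$ on $\mathbf C^a$ and weight $-1$ on $\mathbf C^{a+1}$. The coordinate torus $T$ acts on $E$, with equivariant first Chern class $\sum u_i+\sum v_j$. By (1.7), $\varphi_T(E)$ is the series (1.8) with $r=1$ and $F=\varphi_{S^1}(X)$. By (R) it is constant on each rational line of the hyperplane $\sum u_i+\sum v_j=0$, and hence on the hyperplane. Since $z\notin\Lambda$, Lemma 1.1 gives $F=0$. $\blacksquare$

**Theorem 2.1.** *Assume (R) or (K). Let $G$ be a finite group with a homomorphism to $\Gamma$, and let $V$ be a representation of $G$ with no trivial summand. Let $W=W_1\oplus\dots\oplus W_l$ be a representation of $G\times S^1$, with $W_j$ irreducible of $S^1$-weight $k_j\ne0$. Suppose that $\dim W_1=1$, that $\sum k_j\dim W_j=0$, and that $V\oplus W$ is a faithful representation of $G\times S^1$. Then*

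$$\sum_K\operatorname{Res}\,\Psi_{K,V\oplus W}(y,\ u_1+k_1x,\dots,u_l+k_lx)=0,\tag{2.1}$$

*where $K$ runs over the finite subgroups of $G\times S^1$ which project onto $G$.*

Only the finitely many $K$ with $W^K\ne0$ contribute to the sum.

*Proof*: For an irreducible $\rho\neq1$ and $n\ge0$, define a connected projective $G$-manifold $Z(\rho,n)$ as follows. If $\dim\rho>1$, take $\mathbf P(\mathbf C^{n+1}\oplus\rho)$. If $\rho$ is a character of order $d$, take the hypersurface $v^d=x_0^d+\dots+x_{n+1}^d$ in $\mathbf P(\mathbf C^{n+2}\oplus\rho)$. In both cases the fixed set of $G$ has dimension $n$ and normal bundle $\rho\otimes\mathcal O(1)$. For $V=\bigoplus\rho_i$, put $Z=\prod Z(\rho_i,n_i)$.

Assume (R). Regard $W$ as a bundle over $Z$, and tensor $W_1$ by $K_Z\otimes\det V$. Along $Z^G$ the group $G$ acts trivially on this line bundle. Let $\Sigma\to Z$ be the sphere bundle of the resulting bundle. For a subgroup $G'\subset G$, put $X(G')=\Sigma/(G'\times S^1)$. It is effective because $V\oplus W$ is faithful.

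The torus $T$ which scales the summands $W_j$ acts on $X(G')$, with equivariant first Chern class $\sum u_j\dim W_j$. By Lemma 2.1, each homogeneous part of $\varphi_T(X(G'))$ vanishes at the integer points of the hyperplane $\sum u_j\dim W_j=1$. These points are Zariski dense in the hyperplane, as $\dim W_1=1$. Therefore

$$0=|G'|\,\varphi_T(X(G'))=\sum_{K\subset G'\times S^1}\int_{\Sigma^K/S^1}Q\cdot\Psi_K.\tag{2.2}$$

By induction on $G'$, the part of this sum in which $K$ projects onto $G'$ is zero.

Take $G'=G$. If $K$ projects onto $G$, then $\Sigma^K$ is a sphere bundle over $Z^G$ with fibre $S(W^K)$. Write $R(y,u)$ for the left side of (2.1). Integration along the fibres gives

$$\int_{Z^G}Q(TZ^G)\,R\big(y,\ u_1-c_1(Z),u_2,\dots,u_l\big)=0,\tag{2.3}$$

where the $y_i$ are the hyperplane classes. Write $R=\sum_nR_n(u)\,y^n$. The left side of (2.3) is a nonzero multiple of $R_n(u)$, plus a combination of the $R_{n'}$ with $|n'|<|n|$ and their $u_1$-derivatives. Induction on $|n|$ gives $R=0$.

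Now assume (K). Over $Z\times\prod_j\mathbf{CP}^{N_j}$ take the bundle $\mathcal W=\bigoplus W_j\otimes\mathcal O_j(1)$, with sphere bundle $\Sigma$. The circle acts on $\mathbf P(\mathcal W\oplus1)$ with moment map $J=\sum k_j|w_j|^2/(1+|w|^2)$. The only critical points with $|J|\le\frac12$ form the zero section. The quotients

$$X_\pm=J^{-1}(\pm\tfrac12)/(G'\times S^1)$$

are projective orbifolds related by a single wall crossing. They are $K$-equivalent because the weights on $\mathcal W$ add up to zero.

Remove a small disc bundle around the zero section from $\{|J|\le\frac12\}$, and divide by $G'\times S^1$. This gives a cobordism between $X_+$, $X_-$ and $\Sigma/(G'\times S^1)$. So $\varphi(\Sigma/(G'\times S^1))=0$. The argument following (2.2) applies again, with the $u_j$ now also hyperplane classes, and induction on $(n,N)$ gives $R=0$. $\blacksquare$

## 3 Rigid genera for Calabi–Yau orbifolds

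In this section we define a family of genera and prove that it consists of exactly the rigid ones.

**Definition 3.1.** A *sector* is a quadruple $(A,N,\pi,\delta)$ such that

**i)** $A$ is a group with a surjection onto $\mathbf Z^2$ whose kernel $H$ is finite;

**ii)** $N$ is a representation of $A$ with finite image, on which $H$ acts faithfully and with $N^H=0$;

**iii)** $\pi:A\to\Gamma$ is a homomorphism, taken up to conjugacy;

**iv)** $\delta$ is a character of $A$ of finite order which equals $\det N$ on $H$.

Isomorphisms of sectors are required to induce the identity on $\mathbf Z^2$. A *weight* is a complex function $w$ on the isomorphism classes of sectors such that

$$w(A,\ N'\oplus\chi_p\rho,\ \pi,\delta)=\varepsilon(p)^{-\dim\rho}\;w(A,\ N'\oplus\rho,\ \pi,\delta)\tag{3.1}$$

for every irreducible summand $\rho$ and every $p\in\Lambda_{\mathbf Q}$.

Taking $p\in\Lambda$, we see that $w$ vanishes on a sector unless

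$$(\dim\rho)\,z\in\Lambda\quad\text{for every irreducible summand }\rho\text{ of }N.\tag{3.2}$$

In particular $w$ vanishes if $N$ has a one-dimensional summand.

A *marking* of a finite group $K$ is a triple $\xi=(H,g,h)$, where $H$ is a normal subgroup and $g,h$ are commuting generators of $K/H$. It defines a surjection $\mathbf Z^2\to K/H$ and a group $A_\xi=K\times_{K/H}\mathbf Z^2$. Each character $\chi$ of $K/H$ pulls back to $\chi_p$ for a unique $p=p_\xi(\chi)\in\Lambda_{\mathbf Q}/\Lambda$.

**Definition 3.2.** The genus $\varphi_w$ of a weight $w$ is given by

$$\Psi^w_{K,V}(y)=\sum_{\xi=(H,g,h)}w\big(A_\xi,\ V/V^H,\ \pi,\ \det V\big)\prod_{\rho_i\subset V^H}\Phi_{p_\xi(\rho_i)}(y_i).\tag{3.3}$$

Let $w_0$ be equal to $1$ when $H=1$, and to $0$ otherwise. Then (1.6) and (3.3) give the sum over commuting pairs in [DLM, §3]. More precisely, if $X$ is an almost complex Calabi–Yau orbifold of complex dimension $n$, then $\varphi_{w_0}(X)$ is $(\theta'(0)/\theta(z))^n$ times its orbifold elliptic genus.

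**Theorem 3.1.** *For an orbifold genus $\varphi$ the following are equivalent.*

*i) $\varphi$ satisfies (R).*

*ii) $\varphi_{S^1}(X)$ is constant for every circle action on every Calabi–Yau orbifold $X$.*

*iii) $\varphi=\varphi_w$ for a weight $w$.*

*The weight $w$ is unique. Moreover (K) implies these conditions.*

*Proof*: Clearly ii) implies i). We first show that iii) implies ii).

We may assume that $X$ is connected. Its equivariant first Chern class is then $st$ with $s\in\mathbf Q$. Write $e(t)=e^{2\pi it}\in S^1$. For $q=\alpha-\beta\tau\in\Lambda_{\mathbf Q}$, consider the quadruples $(\mathfrak p,H,k_1H,k_2H)$ in which $H$ is a subgroup of $L_{\mathfrak p}$, the elements $k_1,k_2\in L$ normalize $H$ and commute modulo $H$, and

$$k_1e(\alpha)\mathfrak p=k_2e(\beta)\mathfrak p=\mathfrak p .$$

Let $X_q$ be the quotient of this set by $L$. Since $\alpha,\beta$ are rational, the charts of $X_q$ are fixed sets of finite groups in the charts of $X$. So $X_q$ is a closed stably almost complex orbifold with a circle action.

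At a point of $X_q$, the group $A=\{(k,m,n):k\in k_1^mk_2^nH\}$ acts on the stable tangent space $\mathcal T$ of $X$ through $k\,e(m\alpha+n\beta)$. Let $\pi$ be the $\Gamma$-component of $k$. The sector

$$\sigma_q=(A,\ \mathcal T/\mathcal T^H,\ \pi,\ \chi_{-sq}\det\mathcal T)$$

is locally constant on $X_q$. Define the equivariant integral

$$F_q(t)=\int_{X_q}w(\sigma_q)\,Q(TX_q)\prod\Phi_{p_j}(y_j)\ \in\mathbf C[[t]],$$

where the product runs over the summands $\chi_{p_j}\neq1$ of $\mathcal T^H$. Grouping the points of $X_0$ according to $K=\langle H,k_1,k_2\rangle$ shows that $F_0=(\varphi_w)_{S^1}(X)$. By localization,

$$F_0(t)=\sum_Yw(\sigma_0)\int_YQ(TY)\prod_{(p_j,m_j)\neq(0,0)}\Phi_{p_j}(y_j+m_jt).\tag{3.4}$$

Here $Y$ runs over the fixed components of $X_0$, and the $m_j\in\mathbf Q$ are the weights of the circle on $\mathcal T^H$. Thus $F_0$ is a meromorphic function on $\mathbf C$ whose poles lie in $\Lambda_{\mathbf Q}$. Each $F_q$ has a similar expression.

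If $\mathfrak p$ lies over a fixed point, there is a unique $\zeta\in\operatorname{Lie}L$ with $e(t)\mathfrak p=\exp(t\zeta)\mathfrak p$, and it commutes with $L_{\mathfrak p}$. The substitution

$$k_1=g\exp(-\alpha\zeta),\qquad k_2=h\exp(-\beta\zeta)$$

identifies the fixed set of $X_0$ with that of $X_q$. It tensors each summand of $\mathcal T$ of weight $m$ by $\chi_{mq}$. It changes neither $\pi$ nor the fourth entry of the sector, because the weights on $\mathcal T$ add up to $s$.

Let $s_N$ be the sum of the weights on $\mathcal T/\mathcal T^H$. By (3.1), $w(\sigma_q)=\varepsilon(-s_Nq)\,w(\sigma_0)$. By (1.5), replacing $t$ by $t+q$ in (3.4) replaces $p_j$ by $p_j+m_jq$ and produces the factor $\varepsilon((s-s_N)q)$. Hence

$$F_0(t+q)=\varepsilon(sq)\,F_q(t).\tag{3.5}$$

As $F_q$ has no pole at $0$, the function $F_0$ is entire. If $q$ lies in a sufficiently small sublattice of $\Lambda$, all the $\chi_{mq}$ are trivial, so $F_q=F_0$. Then $|F_0|$ is doubly periodic by (3.5), and $F_0$ is constant. This proves ii).

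From now on we assume (R) or (K), and we prove iii). We only use Theorem 2.1.

Fix a finite group $G$ and $\pi:G\to\Gamma$. The *nonlinear part* of a representation $V$ is the sum of its irreducible summands of dimension greater than $1$. For a marking $\xi=(H,g,h)$ of $G$, put

$$\Phi_\xi(V)=\prod_{\dim\rho_i=1}\Phi_{p_\xi(\rho_i)}(y_i)$$

if all one-dimensional summands of $V$ are trivial on $H$, and $\Phi_\xi(V)=0$ otherwise. Let $N$ be a representation without one-dimensional summands, and $\delta$ a character. We say that $\xi$ is *admissible* for $(N,\delta)$ if $N$ is faithful on $H$ and $\delta=\det N$ on $H$. Note that $N^H=0$ automatically, since $G/H$ is abelian.

**Lemma 3.1.** *There are constants $c_\xi(N,\delta)$, defined for admissible $\xi$, such that every faithful $V$ with nonlinear part $N$ and determinant $\delta$ satisfies*

$$\Psi_{G,V}=\sum_\xi c_\xi(N,\delta)\,\Phi_\xi(V).\tag{3.6}$$

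*These constants satisfy (3.1) for all $p$ such that $\chi_p$ factors through $G/H$.*

*Proof*: For each irreducible $\rho\ne1$, let $f_\rho(x)$ be a power series with indeterminate coefficients, and let $\mathcal P$ be the polynomial ring in all these coefficients. Put $f_1=f$. Define a linear functional $\ell$ on $\mathcal P$ by

$$\ell\Big(\prod_if_{\rho_i}(y_i)\Big)=\Psi_{G,\oplus\rho_i}(y).$$

Take two lists $(\rho_i)$ and $(\rho'_j)$ of irreducible representations with $\sum\dim\rho_i=\sum\dim\rho'_j$, containing at least one character. Let $I\subset\mathcal P$ be the ideal generated by the coefficients of all the series

$$\sum_{\lambda}\operatorname{Res}\prod_if_{\lambda\rho_i}(u_i+x)\prod_jf_{\lambda^{-1}\rho'_j}(v_j-x),\tag{3.7}$$

where $\lambda$ runs over the one-dimensional characters of $G$.

We claim that $\ell(I)=0$. Let $W$ be the sum of the $\rho_i$ with weight $1$ and the $\rho'_j$ with weight $-1$. The subgroups contributing to (2.1) are then graphs of characters $\lambda$. So (2.1) says that $\ell$ kills the product of (3.7) with any monomial for which $V\oplus W$ is faithful. If $V\oplus W$ is not faithful, its kernel lies in each contributing graph, and every term is zero. This proves the claim.

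We now solve the equations (3.7) in four steps.

**a) Identities of $f$ pass to the $f_\chi$.** Let $\chi\neq1$ be a character. Use the lists $(\chi^{-1},1^a)$ and $(1^{a+1})$, where $1^a$ denotes $a$ copies of the trivial character. Only $\lambda=1$ and $\lambda=\chi$ contribute. Modulo $I$ we get

$$\prod_if_\chi(u_i-u)\prod_jf_{\chi^{-1}}(v_j+u)=-\operatorname{Res}f_{\chi^{-1}}(u+x)\prod_if(u_i+x)\prod_jf(v_j-x).$$

Consider differential polynomials $D(\psi_+,\psi_-)$, graded so that $\psi_\pm$ and their derivatives have degree $\pm1$. The Taylor coefficients in $u_i,v_j$ give all monomials of degree $-1$. So, for $D$ of degree $-1$,

$$D\big(f(x),f(-x)\big)=0\quad\Longrightarrow\quad D\big(f_\chi(x),f_{\chi^{-1}}(-x)\big)\equiv0\pmod I.\tag{3.8}$$

Replacing $\chi$ by $\chi^{-1}$ and $x$ by $-x$ gives the same for degree $1$.

In particular (1.4) holds for $f_\chi$. So modulo $I$, all coefficients of $f_\chi$ are polynomials in the first two coefficients of $f_\chi$ and $f_{\chi^{-1}}$.

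If $r=\dim\rho>1$, use the lists $(\rho,1^a)$ and $(1^{a+r})$. Only $\lambda=1$ contributes. By Lemma 1.1, modulo $I$ the series $f_\rho$ is a constant $b_\rho$, which is zero unless $rz\in\Lambda$.

It follows that $\mathcal P/I$ is finitely generated. An element of $\mathcal P/I$ is therefore zero if it vanishes in every Artinian local quotient. Fix such a quotient $S$, with maximal ideal $\mathfrak m$ and residue field $\mathbf C$. A Laurent series over $S$ is a unit as soon as it is nonzero modulo $\mathfrak m$.

**b) Each nonzero $f_\chi$ is a multiple of a translate of $f$.** Put $\Pi_\chi(x)=f_\chi(x)f_{\chi^{-1}}(-x)$. The function $\Pi_1=\wp(z)-\wp$ has no triple zero. So $1$ is a combination of $\Pi_1,\Pi_1',\Pi_1''$ with coefficients in $\mathbf C[\Pi_1,\Pi_1']$. Multiply this identity by $f(x)$ and apply (3.8). We find that $f_\chi=0$ in $S[[x]]$ if $\Pi_\chi\equiv0\pmod{\mathfrak m}$.

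Suppose that $f_\chi\neq0$. Then $f_\chi(x)$ and $f_{\chi^{-1}}(-x)$ are units of $S((x))$, so (3.8) holds over $S$ in degree $0$ as well. Thus $\wp_\chi=\wp(z)-\Pi_\chi$ satisfies

$$(\wp_\chi')^2=4\wp_\chi^3-g_2\wp_\chi-g_3,\qquad \wp_\chi''=6\wp_\chi^2-g_2/2.$$

Since the curve is smooth, there is $p\in S$ with $(\wp_\chi(0),\wp'_\chi(0))=(\wp(p),\wp'(p))$. The second equation then gives $\wp_\chi(x)=\wp(x+p)$.

The function $f'(x)f(-x)$ is a polynomial in $\wp$ and $\wp'$. By (3.8) again, $f_\chi(x)$ and $f(x+p)$ have the same logarithmic derivative. Therefore

$$f_\chi(x)=\gamma\,f(x+p),\qquad\gamma\in S^\times.\tag{3.9}$$

Conversely, any expression of the form (3.9) implies $\Pi_\chi(x)=\wp(z)-\wp(x+p)$, by (1.4).

**c) The translations form a homomorphism.** Let $\alpha,\beta\ne1$ be characters with $f_\alpha=\gamma f(x+p)$ and $f_\beta=\gamma'f(x+p')$. Use the lists $(1,\alpha)$ and $(1,\beta)$, and set all variables to zero except the variable $u$ attached to $\alpha$. The residues in (3.7) give

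$$f_{\alpha\beta}(u)\big(\Pi_\alpha(u)-\Pi_\beta(0)\big)=f_\alpha'(u)f_\beta(0)-f_\alpha(u)f'_\beta(0).$$

This also holds when $\alpha\beta=1$. Comparing with (1.3), we get

$$f_{\alpha\beta}(x)=\gamma\gamma'\,f(x+p+p').\tag{3.10}$$

If $\alpha$ has order $n$, iteration gives $f(x)=\gamma^nf(x+np)$. Reducing modulo $\mathfrak m$ shows that $np=\omega+\nu$ with $\omega\in\Lambda$ and $\nu\in\mathfrak m$. The coefficient of $x^{-2}$ in $f(x+\nu)$ is $-\nu$. So $\nu=0$ and $(\gamma\varepsilon(p))^n=1$. Hence $f_\alpha$ is a root of unity times $\Phi_p$, with $p\in\Lambda_{\mathbf Q}$. Moreover $p\notin\Lambda$, since $f_\alpha$ has no pole.

By (3.10), the characters with $f_\chi\ne0$ form a group. It is the character group of an abelian quotient $G/H$. On this group the root of unity and the class of $p$ are homomorphisms, and the second one is injective. So there are a marking $\xi=(H,g,h)$ and an element $k\in G/H$ such that

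$$f_\chi=\chi(k)\,\Phi_{p_\xi(\chi)}\ \text{ if }\chi|_H=1,\qquad f_\chi=0\ \text{ for all other characters}.\tag{3.11}$$

**d) The nonlinear constants.** Let $r=\dim\rho>1$, let $\chi$ be a character of $G/H$, and let $p\in\Lambda_{\mathbf Q}$ represent $p_\xi(\chi)$. We claim that

$$b_{\chi\rho}=\chi(k)^r\,\varepsilon(p)^{-r}\,b_\rho.\tag{3.12}$$

By a), we may assume that $rz\in\Lambda$ and $\chi\ne1$. The lists $(\rho,\chi^{-1})$ and $(1^{r+1})$ give

$$b_\rho\operatorname{Res}f_{\chi^{-1}}(u+x)f(-x)^{r+1}+b_{\chi\rho}\,f_{\chi^{-1}}(u)^{r+1}=0.$$

Here $f_{\chi^{-1}}(x)=\gamma^{-1}f(x-p)$ with $\gamma=\chi(k)/\varepsilon(p)$. The function $f(u+x-p)f(-x)^{r+1}$ is elliptic in $x$, so its residue at $0$ is $-f(u-p)^{r+1}$. This gives $b_{\chi\rho}=\gamma^rb_\rho$, which is (3.12).

To finish, let $\mathcal R_{\xi,k}$ be the polynomial ring in the $b_\rho$ modulo the relations (3.12). The formulas (3.11) and $f_\rho=b_\rho$ define a homomorphism $\mathcal P\to\prod_{\xi,k}\mathcal R_{\xi,k}$. We have shown that every Artinian local quotient of $\mathcal P/I$ factors through one of the $\mathcal R_{\xi,k}$. So the kernel of this homomorphism lies in $I$, and $\ell$ is a sum of functionals $\ell_{\xi,k}$ on the $\mathcal R_{\xi,k}$. Then (3.6) holds with

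$$c_\xi(N,\delta)=\sum_{k\in G/H}(\delta/\det N)(k)\;\ell_{\xi,k}\Big(\prod_{\rho_i\subset N}b_{\rho_i}\Big).$$

The last assertion of the lemma follows from (3.12). $\blacksquare$

**Lemma 3.2.** *Fix $(N,\delta)$, and let $V$ run over the faithful representations with nonlinear part $N$ and determinant $\delta$. Then the families $V\mapsto\Phi_\xi(V)$, for admissible $\xi$, are linearly independent.*

*Proof*: Given a nontrivial relation, let $H$ be minimal among the subgroups occurring in it. Let $V$ be the sum of $N$, all nontrivial characters of $G/H$, and if necessary one more character of $G/H$ to make $\det V=\delta$. Then $V$ is faithful. Among the markings in the relation, exactly those with subgroup $H$ have $\Phi_\xi(V)\neq0$. They have distinct homomorphisms $p_\xi$, so the products $\Phi_\xi(V)$ are linearly independent. This is a contradiction. $\blacksquare$

Thus the constants $c_\xi(N,\delta)$ are unique, and hence invariant under isomorphisms. The next lemma compares the constants of different groups. Geometrically, it comes from the crepant resolution of $\mathbf C^d/(\mathbf Z/d)$.

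**Lemma 3.3.** *Let $\widetilde\xi=(H,g,h)$ be a marking of a finite group $\widetilde G$. Let $\widetilde G\to G$ be a surjection which is injective on $H$, and let $\xi$ be the image of $\widetilde\xi$. If $N,\pi,\delta$ are defined on $G$ and $\xi$ is admissible, then $c_{\widetilde\xi}(N,\delta)=c_\xi(N,\delta)$.*

*Proof*: The kernel is normal and meets $H$ trivially, and $\widetilde G/H$ is abelian. So the kernel is central. By induction we may assume that it is cyclic of order $d>1$. Choose a character $\mu$ of $\widetilde G/H$ which is faithful on the kernel. Then $\eta=\mu^d$ is a character of $G$, and $\mu$ embeds $\widetilde G$ in $G\times S^1$. We also write $\mu$ for the projection $G\times S^1\to S^1$.

Apply Theorem 2.1 with $W=\mu^{\oplus d}\oplus\eta\mu^{-d}$, and with $V$ faithful, of nonlinear part $N$ and determinant $\delta\eta^{-1}$. Insert (3.6) for each group $K$.

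A marking $(H',g',h')$ of $K$ contributes only if $\mu$ and $\eta$ are trivial on $H'$. The group $K$ and its marking are then determined by the image marking $\xi'$ of $G$ and by the point $p\in\Lambda_{\mathbf Q}/\Lambda$ which records $\mu(g')$ and $\mu(h')$. Every pair $(\xi',p)$ with $\eta|_{H'}=1$ occurs. Write $c(\xi',p)$ for the corresponding constant, so that $c(\xi',0)=c_{\xi'}(N,\delta)$. By (1.5), the identity (2.1) becomes

$$\sum_{\xi'}\Phi_{\xi'}(V)\sum_pc(\xi',p)\operatorname{Res}\Omega_{\xi'}(x+p)=0,\qquad \Omega_{\xi'}(x)=\Phi_{p_{\xi'}(\eta)}(v-dx)\prod_{i=1}^df(u_i+x).$$

The function $\Omega_{\xi'}$ is elliptic, so $\sum_p\operatorname{Res}\Omega_{\xi'}(x+p)=0$. We may therefore replace $c(\xi',p)$ by $c(\xi',p)-c(\xi',0)$. For $p\neq0$ the residue is $-\frac1d\prod_i\Phi_p(u_i+v/d)$ if $dp=p_{\xi'}(\eta)$, and is zero otherwise. These products are linearly independent for distinct $p$. So for each $p\ne0$,

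$$\sum_{\xi':\ p_{\xi'}(\eta)=dp}\big(c(\xi',p)-c(\xi',0)\big)\,\Phi_{\xi'}(V)=0.$$

By Lemma 3.2, all the differences vanish. The case $\xi'=\xi$, $p=p_{\widetilde\xi}(\mu)$ is the assertion. $\blacksquare$

We can now complete the proof of Theorem 3.1. Let $\sigma=(A,N,\pi,\delta)$ be a sector. If $N$ has a one-dimensional summand, put $w(\sigma)=0$. Otherwise choose a finite quotient $G$ of $A$ through which $N,\pi,\delta$ factor. Since $N$ is faithful on $H$, the quotient map is injective on $H$. So $G$ has a marking $\xi$ with $A\cong A_\xi$. Put $w(\sigma)=c_\xi(N,\delta)$.

Any two such quotients are dominated by a third, so $w$ is well defined by Lemma 3.3. Given $p\in\Lambda_{\mathbf Q}$, we can choose $G$ so that $\chi_p$ factors through it. Lemma 3.1 then gives (3.1), so $w$ is a weight. Now (3.6) is the same as (3.3), and $\varphi=\varphi_w$. The uniqueness of $w$ follows from (3.2) and Lemma 3.2. $\blacksquare$

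## 4 Rigid genera for generic and torsion points

We keep the notation of Section 3. Suppose first that $z\notin\Lambda_{\mathbf Q}$. By (3.2), a weight is supported on the sectors with $N=0$. For these $H=1$, and (3.1) imposes no condition. Theorem 3.1 therefore takes the following form.

**Theorem 4.1.** *Let $z$ be a non-torsion point. The genera which are rigid on Calabi–Yau orbifolds are exactly those for which the contribution of a chart $(G_x,\widetilde U_x)$ is*

$$\frac1{|G_x|}\sum_{gh=hg}w\big(\pi(g),\pi(h),\det g,\det h\big)\int_{\widetilde U_x^{g,h}}Q(T\widetilde U_x^{g,h})\prod_j\Phi_{a_j-b_j\tau}(y_j).\tag{4.1}$$

*Here $g$ and $h$ act on the $j$-th normal direction by $e^{2\pi ia_j}$ and $e^{2\pi ib_j}$, and $w$ is an arbitrary function on the conjugacy classes of commuting pairs in $\Gamma\times\mathbf Q/\mathbf Z$.*

*In particular, let $\Gamma=1$, and let $\varphi$ agree on manifolds with the elliptic genus of $f$. If $\varphi$ satisfies (R) or (K), then $\varphi(X)=\varphi_{w_0}(X)$ for every Gorenstein orbifold $X$, that is, whenever the isotropy groups act with determinant one.*

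For a $2$-cocycle $\alpha$ of $\Gamma$, the weight $\alpha(\pi g,\pi h)/\alpha(\pi h,\pi g)$ gives discrete torsion. The dependence on $\det g$ and $\det h$ includes the choice of $z$ in its class modulo $\Lambda$. Such a change preserves $f$, but it alters the fractional powers $e^{-2\pi izb_j}$.

No other freedom remains. For instance, the orbifold Euler characteristic has analogues built from commuting triples and from more general sectors [BF], [Ta]. By Theorem 4.1, for non-torsion $z$ a genus cannot be rigid if $\Psi_K\neq0$ for some group $K$ which is not generated by a commuting pair.

At torsion points the sectors with $H\ne1$ do occur. Let $\Gamma=1$, and let $z$ have order $n$ in $\mathbf C/\Lambda$. Let $H$ be the symmetric group $S_{n+1}$, and let $\rho$ be its standard representation, of dimension $n$. Put

$$w\big(H\times\mathbf Z^2,\ \chi_p\rho\oplus\chi_{p'}\rho,\ 1,\ \delta\big)=\varepsilon(p+p')^{-n},\tag{4.2}$$

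and let $w$ vanish on all other isomorphism classes. This is well defined: the factor $\mathbf Z^2$ is the centralizer of $H$, and $\varepsilon^n$ is trivial on $\Lambda$. It satisfies (3.1), so $\varphi_w$ is rigid on all Calabi–Yau orbifolds.

The genus $\varphi_w$ vanishes on every orbifold with abelian isotropy groups. If $M$ is a K3 surface, only the diagonal of $M^{n+1}$ contributes to the symmetric product, and

$$\varphi_w\big(M^{n+1}/S_{n+1}\big)=\frac1{(n+1)!}\int_MQ(TM)=\frac{24\,\wp(z)}{(n+1)!}.$$

So the hypothesis on $z$ in Theorem 4.1 cannot be dropped.
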